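\documentclass[pra,aps,amsmath,onecolumn]{revtex4}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Turning mutually unbiased bases into maximally entangled ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct three mutually unbiased maximally entangled bases (MUMEBs) in $\C^d\otimes\C^{d'}$ for all $2\le d\le d'$ other than the pairs $(8k+2,8k+3)$, for which we obtain two. We also prove that there is an absolute constant $K$ such that any $m\le d'/d^K$ mutually unbiased bases (MUBs) in $\C^{dd'}$ are mapped to MUMEBs by a single unitary. Hence, for fixed $d$, the maximum numbers of MUMEBs and of MUBs differ by at most a constant factor, and they are equal unless both grow linearly in $d'$.
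\end{abstract}

\maketitle

\noindent{\it Keywords}: mutually unbiased bases, maximally entangled states, controlled unitaries, random unitaries

\section{Introduction}

Mutually unbiased bases (MUBs) describe complementary measurements \cite{Schwinger}, and complete sets of them are optimal for state determination \cite{WF}. When an unknown process is to be determined, one is led to MUBs all of whose vectors are maximally entangled \cite{Scott}, called MUMEBs. Let $N(D)$ be the maximum number of MUBs in $\C^D$, and $M(d,d')$ the maximum number of MUMEBs in $\C^d\otimes\C^{d'}$, where $d\le d'$. Clearly $M(d,d')\le N(dd')$.

Most constructions assume $d\mid d'$ \cite{Tao,Liu,Cheng,Zang}; see the review \cite{MW}. Shi, Zhang and Chen \cite{SZC} showed that $M(d,d')\ge3$ in that case, and that $M(d,d')\ge2$ for an infinite family with $d\nmid d'$. They asked whether MUMEBs exist for all $d\nmid d'$. Recently Damski and \.Zyczkowski \cite{DZ} proved $M(p,q)\ge p$ for primes $p<q$. Their construction entangles $p$ out of $p+1$ product MUBs, so it gives two MUMEBs in $\C^2\otimes\C^q$.

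We answer the question of \cite{SZC} affirmatively, and we obtain three MUMEBs outside one thin family of dimensions. We then show that, when $d'$ is large compared with $d$, \emph{every} set of MUBs up to a size linear in $d'$ is unitarily equivalent to a set of MUMEBs. No algebraic structure is assumed, and the entanglement is exactly maximal. Table~\ref{all} compares these bounds with earlier ones.

\begin{table}[h]
\caption{Results about MUMEBs in $\C^d\otimes\C^{d'}$, $2\le d\le d'$.}\label{all}
\begin{tabular}{lll}
\hline
Conditions & Bounds & References\\
\hline
$d=d'$ & $M\le d^2-1$ & \cite{Scott}\\
$d=d'$ a prime power & $M\ge d^2-d$ & \cite{MW}\\
$d'=qd$, $q\ge2$ & $M\ge\min\{N(q),M(d,d)\}\ge3$ & \cite{SZC}\\
$(d,d')=(2k,3qk)$ & $M\ge2$ & \cite{SZC}\\
$d<d'$ both prime & $M\ge d$ & \cite{DZ}\\
\hline
all $d,d'$ & $M\ge\min\{N(d),N(d')\}-1\ge2$ & Theorem~\ref{simple}\\
$d,d'$ both prime, $d'>d^2$ & $M\ge d+1$ & Theorem~\ref{simple}\\
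$(d,d')\ne(8k+2,8k+3)$ & $M\ge3$ & Theorem~\ref{three}\\
all $d,d'$ & $M\ge\min\{N(dd'),\lfloor d'/d^K\rfloor\}$ & Corollary~\ref{order}\\
\hline
\end{tabular}
\end{table}

Sec.~\ref{def} fixes notation. Sec.~\ref{ctrl} treats controlled unitaries, and Sec.~\ref{sec3} uses them to build three MUMEBs. In Sec.~\ref{rot} we rotate arbitrary MUBs into MUMEBs, and Sec.~\ref{low} derives the resulting lower bounds. Open problems are listed in Sec.~\ref{con}.

\section{Definition and preliminary}\label{def}

Two orthonormal bases of $\C^D$ are \emph{mutually unbiased} if $|\langle\phi|\psi\rangle|^2=1/D$ for every $\phi$ in the first and $\psi$ in the second. A unit vector in $\C^d\otimes\C^{d'}$ is \emph{maximally entangled} if its reduced state on $\C^d$ is $I/d$. We put $M(1,d')=N(d')$.

Tensor products of MUBs are MUBs, and $N(D)\le D+1$ with equality for prime powers \cite{WF,MW}. Thus $N(r)\ge3$ for $r\ge2$, and $N(r)\ge4$ if in addition $r\not\equiv2\pmod4$. From \cite{SZC} we use, for $d\ge2$ and $d_i\le d_i'$,
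\begin{equation}\label{known}
M(d,d)\ge3,\qquad M(d_1d_2,d_1'd_2')\ge\min\{M(d_1,d_1'),M(d_2,d_2')\}.
\end{equation}

On $\C^{d'}$ let $X\ket k=\ket{k+1}$ and $Z\ket k=\omega^k\ket k$, where $\omega=e^{2\pi i/d'}$. If $g$ is an eigenvector of $X^sZ^t$, conjugation by this operator shows that
\begin{equation}\label{weyl}
\bra g X^{s'}Z^{t'}\ket g=0\quad\text{unless } st'\equiv s't\pmod{d'}.
\end{equation}
If $st'-s't$ is a unit modulo $d'$, each of the two operators permutes the eigenvectors of the other in a single cycle, so their eigenbases are unbiased. Hence the eigenbases of $Z,X,XZ$ are MUBs, and for odd $d'$ so are those of $Z,X,X^2Z$.

\section{MUMEBs from controlled unitaries}\label{ctrl}

Entangling product MUBs by a controlled gate is an idea used in \cite{WPZ,DZ}. We need a version in which the control is only a tensor factor of $\C^d$.

\begin{lemma}\label{control}
Let $d=re\le d'$, where $r=1$ or $N(r)\ge m+1$. Let $\mathcal B_1,\dots,\mathcal B_m$ be MUBs in $\C^e\otimes\C^{d'}$, and let $V_0,\dots,V_{r-1}$ be unitaries on this space. Suppose that for every $\phi$ in these bases the $d$ vectors
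\[
\sqrt e\,(\bra x\otimes I)V_y\phi,\qquad 0\le x<e,\quad 0\le y<r,
\]
are orthonormal. Then $M(d,d')\ge m$.
\end{lemma}
\begin{proof}
Choose MUBs $\mathcal F_1,\dots,\mathcal F_m$ in $\C^r$ that are unbiased to the computational basis; for $r=1$ each is the trivial basis. Apply $\sum_y\ket y\bra y\otimes V_y$ to the MUBs $\mathcal F_j\otimes\mathcal B_j$. The image of $g\otimes\phi$ is $\sum_{y,x}g_y\ket{y,x}\otimes(\bra x\otimes I)V_y\phi$. Since $|g_y|^2=1/r$, it has $d$ equal Schmidt coefficients.
\end{proof}

\begin{theorem}\label{simple}
Let $2\le d\le d'$.
\begin{enumerate}
\item[(i)] $M(d,d')\ge\min\{N(d),N(d')\}-1\ge2$.
\item[(ii)] If $d'\ge d^2$, then $M(d,d')\ge\min\{N(d),N(d')-1\}$. In particular, $M(p,q)\ge p+1$ for primes $p,q$ with $q>p^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Take $N(d')-1$ MUBs of $\C^{d'}$ unbiased to the computational basis. For each of their vectors $\phi$, the vectors $Z^y\phi$ with $0\le y<d$ are orthonormal. Apply Lemma~\ref{control} with $e=1$.

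(ii) Let $F$ be the unitary Fourier matrix of order $d$. For $0\le k<d'$ define the unitary $U_k=\sum_{x,y}\omega^{k(dx+y)}F_{xy}\ket x\bra y$. Apply $\sum_kU_k\otimes\ket k\bra k$ to a product state $f\otimes g$ with $|g_k|^2=1/d'$. The numbers $dx+y$ are distinct modulo $d'$, so the reduced state is
\[
\frac1{d'}\sum_kU_k\ket f\bra fU_k^\dagger=\sum_{x,y}|F_{xy}f_y|^2\ket x\bra x=I/d .
\]
Now use products of MUBs of $\C^d$ with MUBs of $\C^{d'}$ unbiased to the computational basis.
\end{proof}

Part (i) is a direct extension of the argument of \cite{DZ} to arbitrary dimensions. Part (ii) adds one basis to their bound when $q>p^2$.

\section{Three MUMEBs with $d\nmid d'$}\label{sec3}

\begin{theorem}\label{three}
Let $2\le d\le d'$. Then $M(d,d')\ge3$, except possibly when $d\equiv2\pmod8$ and $d'=d+1$.
\end{theorem}

The difficult case is $d\equiv2\pmod4$ with $d'$ odd, because the qubit factor has no fourth basis to serve as a control. We reduce it to finding a configuration of lattice points.

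\begin{lemma}\label{points}
Let $d\equiv2\pmod 4$, and let $d'>d$ be odd. Suppose that $\Omega\subset\mathbb Z^2$ consists of $d$ points $p=(a,b)$, each carrying a complex number $\gamma_p$ of modulus one, and that:
\begin{enumerate}
\item[(1)] $|a-a'|,|b-b'|\le(d'-3)/2$ for all $(a,b),(a',b')\in\Omega$;
\item[(2)] the numbers $a-2b$ are distinct modulo $d'$;
\item[(3)] $\gamma_p=-\gamma_{p'}$ whenever $p\ne p'$ have the same first or the same second coordinate;
\item[(4)] $\Omega$ splits into pairs on which $\beta_p=\gamma_p\omega^{-2(a+b)}$ takes opposite values.
\end{enumerate}
Then $M(d,d')\ge3$.
\end{lemma}
\begin{proof}
Put $W=XZ^{-1}$, and define maps $\C^2\otimes\C^{d'}\to\C^{d'}$ by
\[
K_p=\tfrac1{\sqrt2}X^{2a}Z^{2b}\big(\bra0\otimes I+\beta_p\bra1\otimes W\big).
\]
For each pair $\{p,p'\}$ in (4), the operator $\ket0\otimes K_p+\ket1\otimes K_{p'}$ is unitary. We apply Lemma~\ref{control} to these $r=d/2$ unitaries, with $e=2$. Since $r$ is odd, $r=1$ or $N(r)\ge4$. The three MUBs consist of the following vectors $\phi=f\otimes g$:
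\begin{itemize}
\item $f\in\{\ket0,\ket1\}$, and $g$ is an eigenvector of $X^2Z$;
\item $f=(\ket0\pm\ket1)/\sqrt2$, and $g$ is an eigenvector of $Z$;
\item $f=(\ket0\pm i\ket1)/\sqrt2$, and $g$ is an eigenvector of $X$.
\end{itemize}
We must check that $2\langle K_p\phi|K_{p'}\phi\rangle=\delta_{pp'}$ for all $p,p'\in\Omega$.

Let $T=X^{2(a'-a)}Z^{2(b'-b)}$, so that $W^\dagger TW=\omega^{2(a'+b'-a-b)}T$. Write $\langle\cdot\rangle$ for the expectation in $g$. Up to a phase, which is $1$ for $p=p'$, the quantity $2\langle K_p\phi|K_{p'}\phi\rangle$ equals
\begin{equation}\label{ip}
\big(|f_0|^2+\bar\gamma_p\gamma_{p'}|f_1|^2\big)\langle T\rangle+\bar f_0f_1\beta_{p'}\langle TW\rangle+\bar f_1f_0\bar\beta_p\langle W^\dagger T\rangle .
\end{equation}
In the first basis $f_0f_1=0$, and $\langle T\rangle=0$ for $p\ne p'$ by (2) and Eq.~(\ref{weyl}).

In the second basis, the exponents of $X$ in $TW$ and $W^\dagger T$ are $2(a'-a)\pm1$. They are nonzero modulo $d'$ by (1), so the last two terms vanish. Also $\langle T\rangle=0$ unless $a=a'$. If $a=a'$ and $p\ne p'$, the coefficient of $\langle T\rangle$ vanishes by (3). The third basis is treated in the same way, using the exponents of $Z$. In all three bases, (\ref{ip}) equals $1$ for $p=p'$.
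\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
By Eq.~(\ref{known}) we may assume $d<d'$.

\emph{Case 1: $d\not\equiv2\pmod4$.} For $0\le y<d$ put $c_y=-y$ if $d'$ is odd or $y<d'/2$, and $c_y=-y-1$ otherwise. Since $y\le d'-2$, each of the sequences $y$, $c_y$, $y-c_y$ has distinct terms modulo $d'$. (This is the usual partial transversal of the cyclic Latin square.) By Eq.~(\ref{weyl}), the vectors $X^yZ^{c_y}g$ are orthonormal whenever $g$ is a unit eigenvector of $Z$, $X$ or $XZ$. As $N(d)\ge4$, Lemma~\ref{control} applies with $e=1$.

\emph{Case 2: $d\equiv2\pmod4$ and $d'$ is even.} We have $M(d/2,d'/2)\ge3$, by Case 1 if $d>2$ and by $N(d'/2)\ge3$ if $d=2$. Combine this with $M(2,2)\ge3$ in Eq.~(\ref{known}).

\emph{Case 3: $d=4\ell-2$ and $d'$ is odd.} For $1\le k\le\ell$ let $R_k=\{k-\ell,k\}^2$. These squares use pairwise disjoint sets of coordinates. On $R_k$ the function $a-2b$ takes the values
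\[
-k-\ell,\quad -k,\quad -k+\ell,\quad -k+2\ell .
\]
So it maps $R_1\cup\dots\cup R_\ell$ bijectively onto the integers in $[-2\ell,2\ell-1]$.

Given a sign $\sigma_k$, put $\gamma=\sigma_k\omega^{4k}$ on the two diagonal points of $R_k$, and $\gamma=-\sigma_k\omega^{4k}$ on the other two. Then (3) holds on $R_k$, and the values of $\beta$ there are $\sigma_k$ times $1,\omega^{4\ell},-\omega^{2\ell},-\omega^{2\ell}$. Thus any even number of squares satisfies (4), if half of the signs are positive.

Suppose that $\ell$ is odd. Then $d\equiv2\pmod8$, so $d'\ge4\ell+1$ by hypothesis. Take
\[
\Omega=R_1\cup\dots\cup R_{\ell-1}\cup\{(0,0),(\ell,\ell)\},
\]
and choose $\gamma$ on the last two points so that $\beta=1$ and $\beta=-1$. These two points lie in $R_\ell$ and share no coordinate. All coordinates lie in $[1-\ell,\ell]$, so (1)--(4) hold.

Suppose that $\ell=2h$, so that $d'\ge4\ell-1$. Let $\Omega$ consist of the $\ell-2$ squares $R_k$ with $1\le k<\ell$, $k\ne h$, together with the following hexagon:
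\[
\begin{array}{c|cccccc}
p&(h,0)&(h,-h)&(0,-h)&(0,h)&(-h,h)&(-h,0)\\ \hline
\gamma_p&1&-1&1&-1&1&-1\\
a+b&h&0&-h&h&0&-h\\
a-2b&h&3h&2h&-2h&-3h&-h
\end{array}
\]
The hexagon satisfies (3) and (4), and its coordinates are not used by the chosen squares. On those squares $a-2b$ is not divisible by $h$. So the values of $a-2b$ on $\Omega$ are distinct integers in $[1-2\ell,2\ell-1]$, which gives (2). All coordinates lie in $[1-\ell,\ell-1]$, which gives (1).

In both situations $|\Omega|=4\ell-2$, and Lemma~\ref{points} applies.
\end{proof}

\begin{example}
The two points $(0,0),(1,1)$ give three MUMEBs in $\C^2\otimes\C^{d'}$ for every odd $d'\ge5$. This includes $\C^2\otimes\C^5$, the smallest case left open in \cite{SZC}. The hexagon with $h=1$ gives three MUMEBs in $\C^6\otimes\C^7$.
\end{example}

\section{Rotating arbitrary MUBs into MUMEBs}\label{rot}

\begin{theorem}\label{main}
There is an absolute constant $K$ with the following property. Let $d\ge2$ and $1\le m\le d'/d^K$. For any MUBs $\mathcal B_1,\dots,\mathcal B_m$ in $\C^d\otimes\C^{d'}$ there is a unitary $U$ such that $U\mathcal B_1,\dots,U\mathcal B_m$ are MUMEBs.
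\end{theorem}

Random states in such spaces are almost maximally entangled \cite{HLW}. To reach exact equality we start from a random unitary and correct it by a Newton iteration of Lyusternik--Graves type \cite{Graves}. The main point is a trace-norm lower bound for commutators, which makes the iteration converge for $m$ linear in $d'$.

Put $D=dd'$ and $n=d^2-1$. The letters $C,c$ denote positive absolute constants. We write $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms, and $s_1\ge s_2\ge\cdots$ for singular values.

Let $S$ be the real span of the projectors $\ket\psi\bra\psi$, where $\psi$ runs through the $m$ bases. It contains $I$. For $A\in S$ put $|A|=\min_{\lambda\in\mathbb R}\|A-\lambda I\|_1$. Fix traceless Hermitian $d\times d$ matrices $p_1,\dots,p_n$ with $\Tr(p_ap_b)=\delta_{ab}$, and set
\[
P_a=U^\dagger(p_a\otimes I)U,\qquad \Gamma(\mathbf A)=\sum_{a=1}^n[P_a,A_a]\quad\text{for }\mathbf A=(A_1,\dots,A_n)\in S^n .
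\]
Note that $\|P_a\|\le1$ and $\Tr P_a=0$. The conclusion of Theorem~\ref{main} is equivalent to
\begin{equation}\label{goal}
\Tr(AP_a)=0\quad\text{for all }A\in S\text{ and all }a .
\end{equation}

\begin{lemma}\label{newton}
Let $0<\alpha\le1$ and $0\le\varepsilon\le\alpha^2/32$. Suppose that some $U$ satisfies
\begin{align}
|\Tr(AP_a)|&\le\varepsilon|A| &&(A\in S,\ 1\le a\le n),\label{small}\\
\|\Gamma(\mathbf A)\|_1&\ge\alpha\textstyle\sum_a|A_a| &&(\mathbf A\in S^n).\label{comm}
\end{align}
Then some unitary satisfies Eq.~(\ref{goal}).
\end{lemma}
\begin{proof}
Put $U_0=U$ and $\varepsilon_j=4^{-j}\varepsilon$. We construct $U_{j+1}=U_je^{iH_j}$, with $H_j$ Hermitian and $\|H_j\|\le2\varepsilon_j/\alpha$, such that $U_j$ satisfies (\ref{small}) with $\varepsilon_j$ in place of $\varepsilon$. The limit of the $U_j$ then satisfies Eq.~(\ref{goal}).

Suppose $U_j$ is given, and let $P_a'$ and $\Gamma'$ be the corresponding operators. We have $\|U_j-U\|\le8\varepsilon/(3\alpha)\le\alpha/8$, so $\|P_a'-P_a\|\le\alpha/4$. Hence $\Gamma'$ satisfies (\ref{comm}) with $\alpha/2$. It follows that
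\[
i\Gamma'(\mathbf A)\longmapsto\sum_a\Tr(A_aP_a')
\]
is a well-defined real functional on a subspace of Hermitian matrices, of norm at most $2\varepsilon_j/\alpha$ with respect to $\|\cdot\|_1$. By the Hahn--Banach theorem it is the pairing with a Hermitian $H_j$ such that $\|H_j\|\le2\varepsilon_j/\alpha$. This means that
\[
\Tr\big(A(P_a'-i[H_j,P_a'])\big)=0\quad\text{for all }A\in S\text{ and all }a .
\]
The matrix $e^{-iH_j}P_a'e^{iH_j}$ differs from $P_a'-i[H_j,P_a']$ by a traceless matrix of norm at most $2\|H_j\|^2\le8\varepsilon_j^2/\alpha^2\le\varepsilon_{j+1}$. This completes the induction.
\end{proof}

Let $G$ be a standard Gaussian vector of the Euclidean space $(S,\|\cdot\|_2)$, and put $w=1+\E\|G\|$. We use four known facts.
\begin{itemize}
\item[(F1)] If $F$ is $L$-Lipschitz on the unitary group for $\|\cdot\|_2$ and $U$ is Haar distributed, then $\Pr(|F-\E F|\ge u)\le2e^{-cDu^2/L^2}$ \cite{Meckes}.
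\item[(F2)] (Dual Sudakov inequality \cite{LT}.) The set $\{A\in S:\|A\|_2\le\rho\}$ is covered by at most $\exp(C\rho^2w^2/\delta^2)$ operator-norm balls of radius $\delta$.
\item[(F3)] (Talagrand's comparison inequality \cite{Ver}.) If a centered process on $T\subset S$ satisfies $\Pr(|\xi_A-\xi_B|\ge u)\le2\exp(-u^2/(L^2\|A-B\|_2^2))$, then $\E\sup_T\xi_A\le CL\,\E\sup_T\Tr(AG)$.
\item[(F4)] If $(E_j)$ is an orthonormal basis of $S$, then $\E\|G\|\le C\big(\|\sum_jE_j^2\|^{1/2}+(\log D)^{3/2}\big)$. This is the inequality of Bandeira, Boedihardjo and van Handel \cite{BBvH}, whose covariance parameter $v$ equals $1$ here.
\end{itemize}

\begin{lemma}\label{random}
There are absolute constants $K_1,K_2>0$ such that, if $D\ge d^{K_2}w^2$, then some $U$ satisfies (\ref{small}) with $\varepsilon=Cnw/\sqrt D$ and (\ref{comm}) with $\alpha=d^{-K_1}$.
\end{lemma}
\begin{proof}
Let $U$ be Haar distributed. The map $U\mapsto P_a$ is $2$-Lipschitz for $\|\cdot\|_2$, and $\E P_a=0$. Apply (F1) and (F3) to $\xi_A=\Tr(AP_a)$ on $T=\{A\in S:\|A\|_1\le1\}$. This gives $\E\sup_T|\xi_A|\le Cw/\sqrt D$. By Markov's inequality and $\Tr P_a=0$, (\ref{small}) holds with probability at least $1/2$. We show that (\ref{comm}) holds with probability at least $3/4$.

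Subtracting multiples of $I$ from the $A_a$ changes neither side of (\ref{comm}). So we may assume that $\mathbf A$ is \emph{balanced}: each $A_a$ has at least $D/2$ nonnegative and at least $D/2$ nonpositive eigenvalues. Write $s_j(\mathbf A)=\max_as_j(A_a)$. Below, $k$ and $k'$ range over the powers of two in $[1,D]$. Put
\[
f(x)=3(x^{-4/3}+x^{-2/3}),\qquad t=f\Big(\frac1{4n}\Big),\qquad\beta=\frac1{128\,dnt},\qquad\eta=\frac1{64\,dn}.
\]
The numbers $n,t,1/\beta,1/\eta$ are bounded by fixed powers of $d$. Let $T_k$ be the set of balanced $\mathbf A\in S^n$ with $s_k(\mathbf A)=1$ and $s_j(\mathbf A)\le f(j/k)$ for all $j$.

\emph{Step 1: a fixed tuple.} Fix $\mathbf A\in T_k$. We claim that, outside an event of probability at most $2\exp(-cDk/(dnt)^2)$, the matrix $\Gamma(\mathbf A)$ has at least $\beta k$ singular values $\ge1/(16d)$.

After relabeling and possibly changing the sign of $\mathbf A$, the matrix $A_1$ has at least $k/2$ eigenvalues $\ge1$. For each $a$ take $\lfloor k/(4n)\rfloor$ orthonormal eigenvectors of $A_a$ with the largest absolute eigenvalues, and let $Q$ be the span of all these vectors. Then $\dim Q\le k/4$, and every $A_a$ restricted to $Q^\perp$ has norm at most $t$.

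Inside $Q^\perp$ choose a subspace $R$ of dimension $r=\lceil k/4\rceil$ in the spectral subspace $\{A_1\ge1\}$, and a subspace $L$ of dimension at least $D/4$ in $\{A_1\le0\}$. These subspaces are orthogonal and do not depend on $U$. Let $\Pi_R,\Pi_L$ be their projectors. The matrix $B=\Pi_L\Gamma(\mathbf A)\Pi_R$ has rank at most $r$ and norm at most $2nt$. Put
\[
F(U)=\operatorname{Re}\Tr(P_1B)=\operatorname{Re}\sum_a\Big(\Tr(A_a\Pi_RP_1\Pi_LP_a)-\Tr(\Pi_RP_1\Pi_LA_aP_a)\Big).
\]
Then $F\le\|B\|_1$. Each of the $2n$ terms is $4t\sqrt r$-Lipschitz in $U$, so $F$ is $8nt\sqrt r$-Lipschitz.

For a fixed matrix $Y$, the second-moment formula for Haar measure reads
\[
\E[P_1YP_a]=\delta_{1a}\,\frac{d'}{D^2-1}\big(\Tr(Y)I-Y/D\big).
\]
Since $\Pi_R\Pi_L=0$, it gives
\[
\E F=\frac{d'}{D^2-1}\big(\dim L\cdot\Tr(A_1\Pi_R)-r\Tr(A_1\Pi_L)\big)\ge\frac r{4d}.
\]
By (F1), $\|B\|_1\ge r/(8d)$ outside an event of the stated probability. If $j$ singular values of $B$ are $\ge1/(16d)$, then $2ntj+r/(16d)\ge r/(8d)$, so $j\ge\beta k$. Since $B$ is a compression of $\Gamma(\mathbf A)$, the claim follows.

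\emph{Step 2: all tuples in $T_k$.} Measure distances by $\max_a\|A_a-A_a'\|$. Consider a subset of $T_k$ of diameter at most $\sigma$. For two of its elements, $Y=A_a-A_a'$ lies in $S$ and satisfies $s_j(Y)\le\min\{\sigma,2f(j/(2k))\}$. Hence
\[
\|Y\|_2^2\le2k\int_0^\infty\min\{\sigma,2f(x)\}^2\,dx\le Ck\sigma^2(\sigma^{-3/4}+\sigma^{-3/2}).
\]
Apply (F2) with $\delta=\sigma/4$ in each of the $n$ coordinates. The subset splits into at most $\exp(Cnw^2k(\sigma^{-3/4}+\sigma^{-3/2}))$ pieces of diameter at most $\sigma/2$.

The set $T_k$ is bounded, so we may start from $\sigma=2^J\eta$ with $J$ large and halve repeatedly. Summing the geometric series, we split $T_k$ into at most $\exp(Cnw^2k\eta^{-3/2})$ pieces of diameter at most $\eta$. Apply Step 1 to one element of each piece. If $D\ge d^{K_2}w^2$ with $K_2$ large enough, the total failure probability is at most
\[
\sum_k2\exp\big(Cnw^2k\eta^{-3/2}-cDk/(dnt)^2\big)\le1/4 .
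\]
Within a piece, $\Gamma$ varies by at most $2n\eta=1/(32d)$ in operator norm. So with probability at least $3/4$,
\begin{equation}\label{event}
\Gamma(\mathbf A)\text{ has at least $\beta k$ singular values $\ge1/(32d)$, for all $k$ and all $\mathbf A\in T_k$.}
\end{equation}

\emph{Step 3: adding the scales.} Assume (\ref{event}), and let $\mathbf A\ne0$ be balanced. Write $s_j=s_j(\mathbf A)$ and $\rho(k,k')=\max\{k/k',k'/k\}^{1/3}$. Call $k$ \emph{regular} if
\[
k's_{k'}\le\rho(k,k')\,ks_k\quad\text{for all }k'.
\]
Given $k'$, choose $k$ maximizing $ks_k/\rho(k,k')$. Then $k's_{k'}\le ks_k/\rho(k,k')$, and $k$ is regular because $\log\rho$ is a metric. Summing over $k'$ gives
\begin{equation}\label{reg}
\sum_a|A_a|\le n\sum_js_j\le n\sum_{k'}k's_{k'}\le Cn\sum_{k\ \mathrm{regular}}ks_k .
\end{equation}
For regular $k$ we have $s_k>0$. Comparing $j$ with the power of two in $(j/2,j]$ shows that $s_j\le s_kf(j/k)$. Thus $\mathbf A/s_k\in T_k$.

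Let $\nu(u)$ be the number of singular values of $\Gamma(\mathbf A)$ that are $\ge u$. By (\ref{event}), every regular $k$ with $s_k\ge32du$ satisfies $k\le\nu(u)/\beta$. These $k$ are powers of two, so their sum is at most $2\nu(u)/\beta$. Integrating over $u>0$ yields
\[
\sum_{k\ \mathrm{regular}}ks_k\le\frac{64d}\beta\,\|\Gamma(\mathbf A)\|_1 .
\]
Together with (\ref{reg}), this proves (\ref{comm}) with $\alpha=d^{-K_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By unbiasedness, $S$ is the orthogonal sum of $\mathbb RI$ and the $m$ spaces of traceless Hermitian matrices diagonal in the $\mathcal B_j$. The sum $\sum_jE_j^2$ does not depend on the orthonormal basis, and for the span of the projectors of one $\mathcal B_j$ it equals $I$. So for $S$ it equals $(m-(m-1)/D)I$. By (F4),
\[
w^2\le C(m+\log^3D)\le C'(m+\sqrt D)\le2C'D/d^{K/2},
\]
where we used $m\le D/d^K$ and $D\ge d^K$. For a large enough absolute constant $K$, Lemma~\ref{random} applies and gives $\varepsilon\le\alpha^2/32$. Lemma~\ref{newton} then gives Eq.~(\ref{goal}).
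\end{proof}

\section{Lower Bounds for MUMEBs}\label{low}

\begin{cor}\label{order}
For all $2\le d\le d'$,
\[
M(d,d')\ge\min\{N(dd'),\lfloor d'/d^K\rfloor\}\qquad\text{and}\qquad \frac{N(dd')}{4d^{K+1}}\le M(d,d')\le N(dd').
\]
In particular, $M(d,d')=N(dd')$ whenever $N(dd')\le d'/d^K$.
\end{cor}
\begin{proof}
The first bound is immediate from Theorem~\ref{main}. Recall that $N(dd')\le2dd'$. If $d'\ge d^K$, then $\lfloor d'/d^K\rfloor\ge d'/(2d^K)\ge N(dd')/(4d^{K+1})$. If $d'<d^K$, then $N(dd')/(4d^{K+1})<1$.
\end{proof}

For fixed $d$, the range of $m$ in Theorem~\ref{main} has the largest possible order, since $m\le dd'+1$. The corollary also makes MUBs that do not come from tensor products available as MUMEBs.

\begin{example}
Wocjan and Beth \cite{WB} showed that $N(x^2)\ge x^{1/14.8}$ for large $x$. Hence, for fixed $d$ and all large $k$, we have $M(d,dk^2)\ge(dk)^{1/14.8}$. The bound $\min\{N(k^2),M(d,d)\}$ of \cite{SZC} never exceeds $d^2-1$.
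\end{example}

\begin{example}
C\'ardenes Wuttig and Tindall \cite{CT} showed that $N(q(q+1))\ge q+1$ for prime powers $q\equiv3\pmod4$. For a large prime $q\equiv3\pmod8$, the number $d'=q(q+1)/4$ is odd, and $M(4,d')\ge q+1>2\sqrt{d'}$. Theorem~\ref{simple} gives at most five bases here.
\end{example}

\section{Conclusion}\label{con}

We have shown that two MUMEBs exist in every bipartite space, and that three exist outside the family $(8k+2,8k+3)$. For fixed $d$, the number of MUMEBs has the same order as the number of MUBs.

Our construction does not decide whether three MUMEBs exist for the pairs $(8k+2,8k+3)$. In particular, the question of \cite{SZC} about $\C^2\otimes\C^3$ remains open. Theorem~\ref{main} is an existence result, and the exponent $K$ produced by its proof is large. Does the theorem hold for $m\le c\,d'/d$, as a count of parameters suggests? We also do not know whether $M(p,q)\ge p+1$ for all primes $3\le p<q<p^2$.

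\end{document}
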